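\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\NSP}{NSP}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\id}{Id}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title{Network Satisfaction for Symmetric Relation Algebras\\ with a Fully Universal Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Hirsch's Really Big Complexity Problem for all finite symmetric relation algebras with a fully universal representation: the network satisfaction problem is in P or NP-complete. The earlier general dichotomies require a homogeneous representation, whereas we assume neither homogeneity nor $\omega$-categoricity. For an integral algebra in this class, the problem is solved by $k$-consistency for some $k$ if and only if the algebra admits a Siggers behavior. There is exactly one further source of tractability, namely Gallai's decomposition of edge-colourings without rainbow triangles. The criterion can be tested in polynomial time in the number of atoms.
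\end{abstract}

\section{Introduction}

A finite relation algebra $\bA$ describes the ways in which two objects may be related, and how these relations compose. In the \emph{network satisfaction problem} $\NSP(\bA)$ we receive a list of permitted atoms for each pair of variables, and we ask whether these constraints can be met in a representation of $\bA$. This is the standard formalism of qualitative reasoning about time and space. Hirsch's \emph{Really Big Complexity Problem}~\cite{Hirsch} asks which algebras have a tractable NSP.

Some hypothesis is needed for a meaningful answer. The NSP of a finite algebra can be undecidable~\cite{HirschUndec}, and Bodirsky and Kn\"auer~\cite{BK23} showed that tractability is an undecidable property of $\bA$. A natural hypothesis is that the composition table tells the whole truth about atomic networks, in the sense that such a network is satisfiable as soon as all its triangles are. A representation which satisfies all these networks is called \emph{fully universal}. Its existence places the NSP in NP and justifies the usual backtracking algorithms.

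The known general dichotomies assume more, namely a \emph{normal} representation: one that is fully universal, square, and homogeneous. Bodirsky and Kn\"auer classified the symmetric algebras with a flexible atom~\cite{BK22} and proved that $k$-consistency solves the tractable cases~\cite{BK23}. They conjectured that, for symmetric algebras with a primitive normal representation, solvability by $k$-consistency is equivalent to the existence of a \emph{Siggers behavior}. A recent preprint~\cite{Trichotomy} proves the Bodirsky--Pinsker tractability conjecture for the normal representations of all finite symmetric relation algebras.

Much less is known without homogeneity. Bodirsky, Jahn, Kn\"auer, Kone\v{c}n\'y, and Winkler~\cite{Four} classified the algebras with at most four atoms, and they describe the fully universal case as wide open. One of their tractable algebras, $24_{65}$, shows that something new happens there. Its atomic networks are the $3$-edge-colourings without rainbow triangles, and it needs an algorithm of its own.

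We settle the fully universal case for symmetric algebras. The criterion, which we call \emph{tameness} (Definition~\ref{def:tame}), is a condition on the composition table. Roughly, it says that the atoms are arranged in linearly ordered levels, like distances; that the triangles within a level are either unrestricted or obey a no-rainbow rule; and that the lower levels act on each level as a tractable family of reflexive graphs.

\begin{theorem}\label{thm:main}
Let $\bA$ be a finite symmetric integral relation algebra with a fully universal representation. Then exactly one of the following holds.
\begin{enumerate}
\item $\bA$ is tame and admits a Siggers behavior. In this case $\NSP(\bA)$ is solved by $(6,8)$-consistency.
\item $\bA$ is tame and admits no Siggers behavior. In this case $\NSP(\bA)$ is in P.
\item $\bA$ is not tame and admits no Siggers behavior. In this case $\NSP(\bA)$ is NP-complete.
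\end{enumerate}
In cases 2 and 3, no Datalog program solves $\NSP(\bA)$, and hence neither does $k$-consistency for any $k$.
\end{theorem}

Integrality is no restriction for the dichotomy (Corollary~\ref{cor:all}), and the three cases can be told apart in polynomial time (Theorem~\ref{thm:meta}). The equivalence conjectured in~\cite{BK23} therefore holds without primitivity and without homogeneity. Case 2 does not occur for normal representations, so we also recover the P versus NP-complete dichotomy of~\cite{Trichotomy}, which we do not use.

The main difficulty is to prove hardness. With a homogeneous representation, gadgets can be glued along arbitrary subnetworks. Full universality only allows us to add one point at a time, with two prescribed edges. We use this weak property in three ways. Fans of triangles yield a binary operation on the atoms, and this operation defines the levels (Section~\ref{sec:levels}). Adding one point to a large random network determines the triangles inside a level (Section~\ref{sec:gallai}). Finally, we build networks with long cycles by folding them onto trees and combining the results (Section~\ref{sec:fold}). The algorithms are given in Section~\ref{sec:tract}.

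\section{Preliminaries}

\subsection{Relation Algebras and Colourings}

We use the terminology of~\cite{BK23}. A relation algebra is \emph{symmetric} if every element equals its converse, and \emph{integral} if $\id$ is an atom. Let $\bA$ be finite, symmetric, and integral, and let $S$ be its set of atoms. We call the atoms \emph{colours} and write $0$ for $\id$; the zero of the Boolean algebra will play no role. The set
\[R:=\{(a,b,c)\in S^3\mid c\le a\circ b\}\]
of \emph{allowed triples} is invariant under permuting coordinates. The other triples are \emph{forbidden}. We write $[abc]$ for $(a,b,c)\in R$. Thus $[ab0]$ holds if and only if $a=b$.

A \emph{colouring} of a finite set $V$ is a symmetric map $N\colon V^2\to S$ which is $0$ on the diagonal and gives every triangle an allowed triple. Colourings are the same as atomic closed networks. We write $xy$ for $N(x,y)$ when $N$ is understood. Distinct nodes may be joined by $0$, so a colouring can be pulled back along any map.

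An \emph{instance} assigns lists $L(x,y)\subseteq S$ to pairs of nodes; pairs without a list are unconstrained. A \emph{solution} is a colouring that respects the lists. If $\bA$ has a fully universal representation, then $\NSP(\bA)$ is the problem whether an instance has a solution. Moreover, the following \emph{extension property} holds.
\begin{itemize}
\item[(EP)] If $N$ colours $V$, if $x,y\in V$, and if $[a\,b\,N(x,y)]$, then $N$ extends to a colouring with one new node $z$ such that $zx=a$ and $zy=b$.
\end{itemize}
Indeed, we may satisfy $N$ in the representation and take for $z$ a witness for $N(x,y)\le a\circ b$. This is all that we use about $\bA$. From now on $(S,R)$ is assumed to satisfy (EP).

\subsection{Conservative Polymorphisms}

Since arbitrary lists are available, all polymorphisms in this article are \emph{conservative}: they return one of their arguments. A \emph{Siggers behavior} is such a polymorphism $s$ of $R$ with $s(x,x,y,y,z,z)=s(y,z,x,z,x,y)$. We call a two-element set \emph{good} for a family of relations if some polymorphism restricts to a semilattice operation or to a majority operation on it.

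\begin{theorem}[Bulatov~\cite{Bulatov}; see also~\cite{Kazda,BK23}]\label{thm:bulatov}
A finite structure with all unary relations has a Siggers polymorphism if and only if on each two-element set some polymorphism is a semilattice, majority, or minority operation. If all two-element sets are good, then the structure has bounded width.
\end{theorem}

The following digraph is a standard tool for list homomorphisms~\cite{FHHR,HR}. Let $\cE$ be a family of symmetric binary relations on a finite set $U$. The vertices of $\Gamma(\cE)$ are the ordered pairs of distinct elements of $U$. There is an arc $(a,b)\to(c,d)$ if some $E\in\cE$ contains $(a,c)$ and $(b,d)$ but not $(a,d)$. We write $\Rightarrow$ for reachability, and call $(a,b)$ \emph{invertible} if $(a,b)\Rightarrow(b,a)\Rightarrow(a,b)$. The next facts are immediate from the definition.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
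\item If $(a,b)\to(c,d)$, then $(d,c)\to(b,a)$.
\item Let $W$ be a set of vertices that no arc leaves. Put $f_W(a,b):=a$ if $(a,b)\in W$, and $f_W(a,b):=b$ otherwise. Then $f_W$ preserves $\cE$.
\item Let $(a,b)\Rightarrow(c,d)$. If a polymorphism of $\cE$ maps a tuple over $\{a,b\}$ to $a$, then it maps the corresponding tuple over $\{c,d\}$ to $c$.
\end{enumerate}
\end{lemma}

Consequently, the strong component of an invertible pair is closed under reversing pairs. No polymorphism is a semilattice operation on a pair from such a component. A polymorphism that is a majority operation on one of its pairs is a majority operation on all of them.

\subsection{The Consistency Procedure}

A \emph{$(k,l)$-strategy} for an instance is a non-empty family of solutions on sets of at most $l$ nodes. It must be closed under restriction, and each member on at most $k$ nodes must extend to a member on any superset of size at most $l$. The \emph{$(k,l)$-consistency procedure} accepts if such a strategy exists, and \emph{$k$-consistency} means $(k,k+1)$-consistency. Rejection by the procedure is definable in Datalog.

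All our reductions replace each variable and each constraint by a fixed gadget. They may also add a fixed set of shared nodes, and impose one common list on all pairs. Such reductions preserve solvability by Datalog, because each new node is a tagged tuple of bounded length (cf.~\cite{ABD}). We say that $(S,R)$ is \emph{hard} if there is such a reduction from $3$-colourability, or from a Boolean CSP on the hard side of Schaefer's theorem~\cite{Schaefer}. In this case the NSP is NP-complete and is not solved by Datalog~\cite{ABD}.

\subsection{Gallai Colourings}

\begin{theorem}[Gallai~\cite{Gallai}; see~\cite{GS}]\label{thm:gallai}
Suppose that the edges of a complete graph on at least two vertices are coloured so that no triangle has three different colours. Then the vertices can be partitioned into at least two parts so that only one colour occurs between any two parts, and at most two colours occur between parts altogether.
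\end{theorem}

We call such a partition a \emph{Gallai partition}. A \emph{Gallai triple} is a forbidden triple $(a,b,c)$ such that $[xxy]$ for all $x,y\in\{a,b,c\}$. Its entries are distinct and different from $0$.

\begin{lemma}\label{lem:nae}
If $(a,b,c)$ is a Gallai triple, then every polymorphism of $R$ is a projection on $\{a,b\}$. In particular, there is no Siggers behavior.
\end{lemma}

\begin{proof}
The only forbidden triples in $\{a,b\}\times\{b,c\}\times\{c,a\}$ are $(a,b,c)$ and $(b,c,a)$. Encode them as $000$ and $111$. A polymorphism then induces idempotent Boolean operations $g_1,g_2,g_3$ which jointly preserve the not-all-equal relation. Applying them to $(x,\neg x,0)$ and $(x,\neg x,1)$ shows that $g_2$ is the dual of $g_1$. The same holds for the other two pairs of indices, so $g_1=g_2=g_3$. An idempotent polymorphism of not-all-equal is a projection.
\end{proof}

\section{Joins and Levels}\label{sec:levels}

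In this section we show that, unless $(S,R)$ is hard, two solutions can be combined into one that separates all pairs separated by either of them. One exceptional colour has to be removed first.

\subsection{The Join}

For $L\subseteq S$ let $E_L:=\{(a,c)\mid [ace]\text{ for some }e\in L\}$. These relations form the binarisation of the atom structure from~\cite{BK23}. In this subsection, arcs refer to $\Gamma(\{E_L\mid L\subseteq S\})$. A colour $m\ne0$ is a \emph{matching} if $[mme]$ holds only for $e=0$. Our first condition is the following.
\begin{itemize}
\item[(T1)] There is at most one matching, and $(a,0)\Rightarrow(0,b)$ holds only if $a$ is a matching.
\end{itemize}

\begin{lemma}\label{lem:fan}
If (T1) fails, then $(S,R)$ is hard and has no Siggers behavior.
\end{lemma}

\begin{proof}
We reduce from $3$-colourability. Each vertex $w$ of the input graph becomes a node, and each edge receives the list $S\setminus\{0\}$.

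If there are two matchings $m\neq m'$, add a shared node $c$ and require $wc\in\{0,m,m'\}$. Two nodes are joined by $0$ exactly if they have the same colour to $c$, and by (EP) all three colours can occur together. So the reduction is correct.

Now suppose that $(a,0)\Rightarrow(0,b)$ and that $a$ is not a matching. The relation $E_{\{b\}}$ gives an arc $(0,b)\to(b,0)$, and Lemma~\ref{lem:gamma}(1) gives $(b,0)\Rightarrow(0,a)$. Hence there is a path
\[(a,0)=(a_0,b_0)\to\dots\to(a_n,b_n)=(0,a),\]
whose $i$-th arc is witnessed by $E_{L_i}$, say. Let $\Phi(w,x,y)$ be the gadget with nodes $w$ and $x=v_0,\dots,v_n=y$ and with constraints $wv_i\in\{a_i,b_i\}$ and $v_{i-1}v_i\in L_i$.

If $wv_0=a_0$ in a solution, then $wv_i=a_i$ for all $i$. So $\Phi$ implies $wx=0$ or $wy=0$. Conversely, take any colouring with $wx=a$ and $wy=0$. By (EP) we can add, starting from $x$, a path of $n$ nodes with colours $a_1,\dots,a_n$ to $w$ and with edge colours in $L_1,\dots,L_n$. Its last node is joined to $w$ by $0$, so it may be replaced by $y$. Thus the colouring extends to a solution of $\Phi$. If $wx=0$ and $wy=a$, we argue in the same way, starting from $y$ and using the $b_i$.

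Choose $e\ne0$ with $[aae]$, and add shared nodes $c,p,q$ with $cp=cq=a$ and $pq=e$. For each vertex $w$ add nodes $x,y$ and the gadgets
\[\Phi(x,c,p),\qquad\Phi(y,c,q),\qquad\Phi(w,x,y).\]
They force $w$ to be joined by $0$ to one of $c,p,q$. Each of the three choices is possible: map $(w,x,y)$ to $(c,c,q)$, $(p,p,c)$, or $(q,c,q)$, pull back the colouring of $\{c,p,q\}$, and extend it to the copies of $\Phi$ one after the other. So this reduction is correct as well.

In both cases, take the solutions for a single edge $ww'$ and project them to the colours from $w$ and $w'$ to the shared nodes. The result is the inequality relation on a three-element set. It is preserved by all polymorphisms of $R$, so none of them is a Siggers operation.
\end{proof}

\begin{lemma}\label{lem:matching}
Assume (T1) and let $m$ be a matching. Up to order, the allowed triples that contain $m$ are $(m,m,0)$ and the triples $(a,a,m)$ with $a\notin\{0,m\}$.
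\end{lemma}

\begin{proof}
Let $a\notin\{0,m\}$. The triple $(a,m,m)$ is forbidden. If $(a,a,m)$ were forbidden too, then $E_{\{a,m\}}$ would give an arc $(a,0)\to(0,m)$. Hence there is a triangle with $xy=zx=a$ and $zy=m$. If $[aa'm]$, add $z'$ with $z'x=a'$ and $z'y=m$. Then $zz'=0$, and so $a'=a$.
\end{proof}

Therefore, replacing $m$ by $0$ turns colourings into colourings. Conversely, a colouring is obtained from its image by splitting each class of the equivalence relation $xy=0$ into two possibly empty halves, joined by $m$. In particular, the restriction of $R$ to $S\setminus\{m\}$ satisfies (EP). If this restriction is hard, then so is $(S,R)$.

\emph{Until Section~\ref{sec:mainproof} we assume that (T1) holds and that the matching, if there was one, has been deleted from $S$.} Then there is no path $(a,0)\Rightarrow(0,b)$ at all.

\begin{lemma}\label{lem:join}
One can compute in polynomial time a binary polymorphism $f$ of $R$ such that $f(a,0)=f(0,a)=a$ for all $a$, and such that on each two-element set $f$ is commutative or the first projection.
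\end{lemma}

\begin{proof}
Let $W$ consist of the pairs reachable from some $(a,0)$. Then $g:=f_W$ has $0$ as a neutral element and preserves all $E_L$.

It follows as in~\cite{BK23} that $g$ preserves $R$. Up to symmetry, we have to consider $t,s\in R$ which are mapped to $(t_1,t_2,s_3)$. Since $g$ preserves $E_{\{t_1,s_1\}}$, we have $[t_1t_2s_3]$ or $[s_1t_2s_3]$. In the second case, apply $g$ to $(t_1,t_3),(s_1,s_3)\in E_{\{t_2\}}$ to obtain $[t_1t_2s_3]$.

Finally, put $f(x,y):=g(g(x,y),x)$.
\end{proof}

We fix this operation $f$ and call it the \emph{join}. Applied to two solutions of an instance, pair by pair, it yields a solution.

\subsection{Levels}

Write $a\trianglerighteq b$ if $a\in\{f(a,b),f(b,a)\}$. From now on, $\ge$ denotes the transitive closure of $\trianglerighteq$. It is a total preorder on $S$, and we call its classes \emph{levels}. The lowest level is $\{0\}$. If $a>b$, then $f(a,b)=f(b,a)=a$. We compare colours with levels in the obvious way.

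For a level $T$ and a colour $e$ let
\[G_e:=\{(a,b)\in T^2\mid[abe]\}.\]
For $a,b\in T$ we write $a\approx b$ if $[abh]$ for all $h\in T$.

\begin{lemma}\label{lem:levels}
Let $T$ be a level.
\begin{enumerate}
\item If $a\ge b$, then $[aab]$. In particular, every forbidden triple in $T^3$ is a Gallai triple.
\item If $[abc]$ and $c\le c'<a$, then $[abc']$.
\item If $e\le e'<T$, then $G_e$ is reflexive and $G_e\subseteq G_{e'}\subseteq{\approx}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Joining $(b,b,0)$ and $(b,0,b)$ gives $[bbb]$. If $[hhb]$ and $h'\trianglerighteq h$, then joining with $(h',h',0)$ in the appropriate order gives $[h'h'b]$.

(2) It suffices to consider $c'\trianglerighteq c$. Join $(a,b,c)$ and $(c',0,c')$ in the order that produces $c'$ in the last coordinate.

(3) Only the last inclusion needs proof. Suppose that $(a,b)\in G_{e'}$ and that $(a,b,h)$ is forbidden for some $h\in T$. By (1) and Lemma~\ref{lem:nae}, the join is not commutative on $\{a,h\}$, so $f(a,h)=a$. But then $f((a,b,e'),(h,0,h))=(a,b,h)$, a contradiction.
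\end{proof}

\section{List Homomorphisms to Reflexive Graphs}

We will encode hard problems in the colours between one shared node $z$ and all other nodes. The remaining pairs then have to be coloured as well, and for this we need gadgets that are trees.

Let $\cE$ be a family of reflexive graphs on a finite set $U$. An \emph{$\cE$-instance} is a graph whose vertices carry lists from $U$ and whose edges are labelled by members of $\cE$. A solution maps each vertex into its list and each edge into its label. A \emph{tree gadget} is an $\cE$-instance which is a tree and has three distinguished vertices, the \emph{terminals}. It defines the set of triples that its solutions induce on the terminals.

\begin{proposition}\label{prop:trees}
Exactly one of the following holds, and one can decide in polynomial time which.
\begin{enumerate}
\item Every two-element subset of $U$ is good for $\cE$.
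\item There is a non-empty $\cE'\subseteq\cE$ such that for every $E\in\cE'$ there are $(p,q)\notin E$ and two tree gadgets over $\cE'$ with the following property: they define relations on $\{p,q\}$ which are not jointly preserved by any constant, semilattice, majority, or minority operation.
\end{enumerate}
\end{proposition}

The proof adapts the construction of majority operations by Hell and Rafiey~\cite{HR}. The map $F$ below is used in a similar way in~\cite{BK23}, and the absence of an affine case is Kazda's theorem~\cite{Kazda}.

\begin{proof}
The two statements exclude each other. Order the strong components of $\Gamma(\cE)$ so that no arc goes backwards. Let $W$ contain $(a,b)$ if its component does not precede that of $(b,a)$. By Lemma~\ref{lem:gamma}(1) no arc leaves $W$. So $u:=f_W$ is a polymorphism. It is the first projection on invertible pairs and a semilattice operation on all other pairs. We say that $b$ \emph{absorbs} $a\ne b$ if $u(a,b)=u(b,a)=b$.

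Call a triple $x\in U^3$ \emph{flat} if any two distinct entries form an invertible pair. Consider the constraint system whose variables are the flat triples. The variable $x$ has the list $\{x_1,x_2,x_3\}$, and there is a constraint $E$ between $x$ and $y$ whenever $(x_i,y_i)\in E$ for all $i$. \emph{Pin} each triple with exactly two distinct entries to its repeated entry, and establish arc consistency.

\medskip
\noindent\textbf{Case 1: no list becomes empty.} Let $\mu(x)$ be the first entry of $x$ that survives. We check that $\mu$ satisfies each constraint $E$ between $x$ and $y$. Let $i$ and $j$ be the first surviving positions in $x$ and $y$. We may assume $i<j$. The value $x_i$ is adjacent to some surviving $y_k$, and $k\neq i$. If $k=j$ we are done. Otherwise, let $x'$ arise from $x$ by replacing $x_k$ with $x_i$. Then $x'$ is flat, it has a constraint $E$ with $y$, and its only surviving value is $x_i$. Hence $(x_i,y_j)\in E$.

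Call a triple \emph{cyclic} if its entries are distinct and absorb each other cyclically, and let $\mu$ be the first entry on such triples. Suppose that $x$ is cyclic, $y$ is flat, and $(x_i,y_i)\in E$ for all $i$. If $(x_l,y_j)\in E$ and $x_i$ absorbs $x_l$, then
\[(x_i,y_j)=(u(x_l,x_i),u(y_j,y_i))\in E.\]
Starting with $l=j$, we obtain $(x_i,y_j)\in E$ for all $i,j$. Thus $\mu$ preserves $\cE$ on the set of flat or cyclic triples.

The map
\[F(x,y,z):=\big(u(u(x,y),z),\ u(u(y,z),x),\ u(u(z,x),y)\big)\]
preserves $\cE$ coordinatewise. It fixes flat triples, maps cyclic triples to cyclic triples, and maps triples with at most two distinct entries to flat triples. Any remaining triple has distinct entries $a,b,c$ such that $b$ absorbs $a$. Its image can contain $a$ only if $a$ absorbs $c$ and $c\in\{u(b,c),u(c,b)\}$. As the triple is not cyclic, $(b,c)$ must then be invertible and the triple must be a rotation of $(c,b,a)$, whose image is $(a,b,b)$. In all cases the image has at most two distinct entries. Hence $\mu\circ F\circ F$ is defined everywhere. It is a polymorphism and a majority operation on each invertible pair, which proves statement 1.

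\medskip
\noindent\textbf{Case 2: some list becomes empty.} Unfolding the run of arc consistency gives a finite tree which has no solution respecting the pins. Without the pins, the three coordinate projections are solutions. Take a minimal set of pins that cannot be respected together. Each pin is violated by only one projection, so this set has at least three elements. Turn all but three of them into singleton lists.

We obtain a tree with three vertices $v_1,v_2,v_3$, where $v_i$ has the list $\{p_i,q_i\}$ and $(p_i,q_i)$ is invertible. No solution maps every $v_i$ to $p_i$. For each $i$ there is a solution $s_i$ with $s_i(v_i)=q_i$ and $s_i(v_j)=p_j$ for $j\neq i$. These properties persist if we shrink the list of each vertex $w$ to $\{s_1(w),s_2(w),s_3(w)\}$ and then keep only the subtree spanned by $v_1,v_2,v_3$.

Let $ww'$ be an edge on the path from $v_j$ to $v_i$, traversed in this direction, and let $E$ be its label. Then $(s_i(w),s_j(w'))\notin E$. Otherwise we could use $s_i$ on the side of $w$ and $s_j$ on the side of $w'$, and get the excluded solution. Hence $(p_j,q_j)\Rightarrow(q_i,p_i)$ for all $i\ne j$. It follows that all these pairs lie in one strong component $K$, and that every label in the tree witnesses an arc inside $K$.

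Let $\cE'$ consist of the graphs that witness an arc inside $K$. If $E$ witnesses such an arc $(a,b)\to(c,d)$, then reflexivity gives $(a,b)\to(a,d)\to(c,d)$. So there is a pair $(p,q)\in K$ with $(p,q)\notin E$. Let $(r,r')$ be $(p,q)$ or $(q,p)$. For each $i$, turn a path from $(r,r')$ to $(p_i,q_i)$ in $K$ into a path with two-element lists, attach it at $v_i$, and make its other end a terminal. The resulting gadget defines a relation $\rho_r$ with
\[(r,r,r)\notin\rho_r\qquad\text{and}\qquad(r',r,r),(r,r',r),(r,r,r')\in\rho_r.\]
Thus $\rho_p$ and $\rho_q$ together exclude constants, semilattices, and the majority operation.

Fixing the value at the median vertex of the terminals makes the terminals independent. Hence $\rho_r$ is a union of Cartesian products, each of which contains one of the three displayed members. If the minority operation preserved $\rho_r$, then $(r',r',r')$ would lie in one of these products, say together with $(r',r,r)$. Then $(r',r',r)\in\rho_r$. But the minority of $(r',r',r)$, $(r',r,r)$, and $(r,r',r)$ is $(r,r,r)$. This proves statement 2.
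\end{proof}

In the second case of the proposition, the two relations define a Boolean CSP on the hard side of Schaefer's theorem. Fix $n\ge2$. We turn an instance of this CSP into an equivalent $\cE'$-instance $X$ as follows. Each variable becomes a vertex and each constraint becomes a copy of its gadget. Each terminal is connected to its variable by a \emph{wire}: a path of $n$ edges labelled $E$, with all lists equal to $\{p,q\}$. Solutions are constant along wires. We call $X$ a \emph{stretched instance}; note that it is triangle-free.

\section{The Structure of a Level}

Throughout this section we assume that $(S,R)$ is not hard, and we fix a level $T\ne\{0\}$. By Lemma~\ref{lem:levels}(1), every triple in $T^3$ with a repeated entry is allowed. A \emph{clique} is a set $C\subseteq T$ with $C^3\subseteq R$. In particular, any two colours of $T$ form a clique.

\subsection{Three Obstructions}

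\begin{lemma}\label{lem:obstructions}
None of the following configurations occurs.
\begin{enumerate}
\item A forbidden triple $(a,b,c)\in T^3$ and a colour $g\ge T$ with $[gab]$, $[gbc]$, and $[gac]$.
\item An induced $4$-cycle in $G_c$, where $c\in T$.
\item Colours $a,b,c,d,k\in T$ with $[abc]$, $[akd]$, $[bkc]$, and $[bkd]$, such that $(a,b,d)$ and $(b,c,d)$ are forbidden.
\end{enumerate}
\end{lemma}

The exclusion of the first configuration has a consequence that we use constantly.
\begin{itemize}
\item[$(*)$] If three of the four triples formed by four colours of $T$ are allowed, then so is the fourth.
\end{itemize}
This holds trivially if the four colours are not distinct.

\begin{proof}
In each case we choose $U,C\subseteq T$ and show that some pair is not good for the graphs $G_e$, $e\in C$, restricted to $U$. Proposition~\ref{prop:trees} then yields stretched instances $X$. We add a shared node $z$, give $zx$ the list of $x$, and give an edge labelled $G_e$ the list $\{e\}$. Every solution of this instance yields a solution $x\mapsto zx$ of $X$. To prove hardness, it remains to extend each solution $h$ of $X$ to a colouring, by choosing colours for the non-edges of $X$.

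We use the following observation about an induced path $x,y,w$ in a reflexive graph. It gives arcs $(x,y)\to(x,w)\to(y,w)$. Moreover, a polymorphism which is a majority operation on the pairs from $\{x,y,w\}$ maps every ordering of $x,y,w$ to $y$, because the value must be adjacent to both $x$ and $w$.

(1) Take $U=C=\{a,b,c\}$. The three graphs are paths with three different middle vertices. So all six ordered pairs lie in one strong component, and no polymorphism is a majority operation on them. By Lemma~\ref{lem:levels}(1,2) we have $[gxy]$ for all $x,y\in\{a,b,c,g\}$. Since $X$ is triangle-free, we can colour all non-edges with $g$.

In the other two cases, $C$ will be a clique such that any two colours of $U$ are adjacent in some $G_e$ with $e\in C$. We then colour each non-edge $xy$ with an $e\in C$ such that $[h(x)\,h(y)\,e]$.

(2) Let $U=\{a_1,a_2,a_3,a_4\}$ be the cycle, in this order, and let $C=\{c,a_1,a_2\}$. The reflexive $4$-cycle is a known obstruction for list homomorphisms~\cite{FH}. Indeed, going around the cycle shows that all ordered pairs lie in one strong component. A polymorphism $\mu$ which is a majority operation on them would make $\mu(a_1,a_2,a_3)=a_2$ adjacent to $\mu(a_4,a_1,a_4)=a_4$.

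(3) By $(*)$, the triples $(a,b,k)$, $(a,k,c)$, and $(k,c,d)$ are forbidden. In particular, the five colours are distinct. Take $U=\{a,b,c,d,k\}$ and $C=\{b,k,c\}$. Then $a,c,k,d$ is an induced path in $G_b$, and $a,d,b,c$ is an induced path in $G_k$. They give the arcs
\begin{gather*}
(a,c)\to(a,k)\to(a,d)\to(c,d)\to(a,d),\\
(a,d)\to(a,b)\to(a,c)\to(d,c)\to(a,c).
\end{gather*}
So all these pairs are invertible and lie in one component. Suppose that a polymorphism $\mu$ is a majority operation on them. In $G_b$, the value $\mu(a,c,d)$ is adjacent to $\mu(a,a,d)=a$ and to $\mu(a,k,k)=k$, so it equals $c$. In $G_k$ it is adjacent to $\mu(a,c,a)=a$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:closed}
If $T$ is not a clique, then $a,b\le T$ and $[abg]$ imply $g\le T$.
\end{corollary}

\begin{proof}
If $g>T$, then Lemma~\ref{lem:levels}(2) gives $[gxy]$ for all $x,y\in T$. This is the first configuration.
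\end{proof}

\subsection{Triangles inside a Level}\label{sec:gallai}

Let $C$ be a maximal clique and let $g\in T\setminus C$. By $(*)$, the restriction of $G_g$ to $C$ is an equivalence relation. By maximality it has at least two classes. We write $p\approx_C q$ if $[pq\gamma]$ for all $\gamma\in C$. The next lemma is the key use of full universality.

\begin{lemma}\label{lem:random}
Let $C$ be a maximal clique, let $c\in C$, and let $a,b\in T\setminus C$. If $[abc]$, then $a\approx_C b$.
\end{lemma}

\begin{proof}
Take nodes $x,y$ with $xy=c$. For each $(\alpha,\beta)\in C^2$ take a set $V_{\alpha\beta}$ of $n$ further nodes, joined to $x$ by $\alpha$ and to $y$ by $\beta$. Colour all other pairs independently and uniformly from $C$. Every outcome is a colouring.

The probability that some colour of $C$ is missing between two given disjoint sets of at least $n/|S|$ further nodes is $2^{-\Omega(n^2)}$. There are only $2^{O(n)}$ pairs of such sets. For large $n$ we may therefore assume that all colours of $C$ occur between any two of them.

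By (EP), add a node $z$ with $zx=a$ and $zy=b$. Let $k(\alpha,\beta)$ be a most frequent colour between $z$ and $V_{\alpha\beta}$. Then
\begin{equation}\label{eq:k}
[k(\alpha,\beta)\,a\,\alpha]\qquad\text{and}\qquad[k(\alpha,\beta)\,b\,\beta].
\end{equation}
We have $k(\alpha,\beta)\le T$ by Corollary~\ref{cor:closed}. If $k(\alpha,\beta)<T$, then $a\approx\alpha$ by Lemma~\ref{lem:levels}(3), and $G_a$ would have only one class on $C$. Hence the set $D$ of all $k(\alpha,\beta)$ is contained in $T$. By the choice of the colouring, $k\approx_C k'$ for all $k,k'\in D$.

In $G_c$, any two members of $D$ are adjacent, and so are $a$ and $b$. Since $G_c$ has no induced $4$-cycle, the neighbourhoods of $a$ and $b$ in $D$ are nested. By symmetry we may assume that every neighbour of $a$ in $D$ is a neighbour of $b$. Put $k_0:=k(c,c)$.

\medskip
\noindent\textbf{Claim 1.} $b\approx_C k_0$.

Let $\beta\in C$ and $k:=k(c,\beta)$. By~\eqref{eq:k} we have $[kac]$ and $[k_0ac]$, and hence $[kbc]$ and $[k_0bc]$. Together with $[k_0kc]$, rule $(*)$ gives $[k_0kb]$. Together with $[k_0k\beta]$ and $[kb\beta]$, it then gives $[k_0b\beta]$.

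\medskip
\noindent\textbf{Claim 2.} $a\approx_C k_0$.

By Claim 1 and $(*)$, the graphs $G_{k_0}$ and $G_b$ agree on $C$. So the complement of $G_{k_0}$ on $C$ is connected. We know $[ak_0c]$. If the claim fails, then there are $c',d\in C$ such that $[ak_0c']$ holds while $(a,k_0,d)$ and $(k_0,c',d)$ are forbidden. The colour $k:=k(d,c)$ satisfies $[akd]$, $[k_0kc']$, and $[k_0kd]$. Thus $a,k_0,c',d,k$ form the third configuration of Lemma~\ref{lem:obstructions}, a contradiction.

\medskip
Finally, $[abc]$, $[ak_0c]$, and $[bk_0c]$ imply $[abk_0]$. The two claims and $(*)$ now give $[ab\gamma]$ for all $\gamma\in C$.
\end{proof}

\begin{proposition}\label{prop:T2}
The relation $\approx$ is an equivalence relation on $T$. A triple in $T^3$ is allowed if and only if two of its entries are equivalent.
\end{proposition}

\begin{proof}
If $a\approx b\approx c$, then $[abc]$, $[abh]$, and $[bch]$ for all $h\in T$. So $a\approx c$ by $(*)$. It remains to show that every allowed triple has two equivalent entries, and we may assume that $T$ is not a clique.

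\medskip
\noindent\textbf{Claim.} If $Q$ is a maximal clique, $b,c\in Q$, $g\in T\setminus Q$, and $[gbc]$, then $b\approx c$.

Suppose that $(b,c,h)$ is forbidden for some $h\in T$. Choose $a\in Q$ outside the $G_g$-class of $b$ and $c$, so that $(a,g,b)$ and $(a,g,c)$ are forbidden. Let $C$ be a maximal clique containing $c$ and $h$. Then $b\notin C$. By Lemma~\ref{lem:random}, each of $a$ and $g$ lies in $C$ or is related to $b$ by $\approx_C$. They do not both lie in $C$, because $(a,g,c)$ is forbidden. If exactly one of them did, we would get $[agb]$. Hence $a\approx_C b$, and in particular $[abh]$. Exchanging $b$ and $c$ gives $[ach]$. Since $[abc]$, rule $(*)$ yields $[bch]$, a contradiction.

\medskip
Now let $(a,b,c)\in T^3$ be allowed. Take a maximal clique $Q\supseteq\{a,b,c\}$ and some $g\in T\setminus Q$. If $[gac]$ or $[gbc]$, we are done by the claim. Otherwise, a maximal clique containing $c$ and $g$ contains neither $a$ nor $b$. Lemma~\ref{lem:random} then gives $[gab]$, and the claim applies again.
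\end{proof}

A level that is not a clique will be called a \emph{Gallai level}. It has at least three $\approx$-classes.

\begin{lemma}\label{lem:below}
If $T$ is a Gallai level, then $a,b<T$ and $[abh]$ imply $h<T$.
\end{lemma}

\begin{proof}
Otherwise $h\in T$, by Corollary~\ref{cor:closed}. Let $e$ be a colour from the highest level below $T$. Then $[eeh]$ by Lemma~\ref{lem:levels}(2). Take a triangle with $xy=h$ and $wx=wy=e$. Choose $h'\in T$ with $h'\not\approx h$, and add $z$ with $zx=h'$ and $zy=h$. The colour $k:=zw$ satisfies $[keh']$ and $[keh]$, so $k\le T$.

If $k\in T$, then $h'\approx k\approx h$ by Lemma~\ref{lem:levels}(3). If $k<T$, then $[eeh']$, and joining $(e,e,h)$ with $(e,h',e)$ gives $[eh'h]$. So $h'\approx h$ in both cases, a contradiction.
\end{proof}

\subsection{The Action of the Lower Levels}\label{sec:fold}

\begin{proposition}\label{prop:T4}
Every two-element subset of $T$ is good for $\{G_e\mid e<T\}$.
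\end{proposition}

\begin{proof}
Suppose not, and let $\cE'$ be as in Proposition~\ref{prop:trees}. The graphs are nested, so $\cE'$ has a largest member $E=G_e$. Let $t:=|T|$. We use stretched instances $X$ for this $E$, where the length of the wires is $t$ plus the number of vertices of the larger gadget. Write the label of each edge $xy$ as $G_{\lambda(xy)}$ with $\lambda(xy)\le e$, and with $\lambda(xy)=e$ on wires.

Add a shared node $z$. Give $zx$ the list of $x$, and give each edge $xy$ the list $\{c\mid c\le\lambda(xy)\}$. By Lemma~\ref{lem:levels}(3), every solution of this instance yields a solution of $X$.

Conversely, let $h$ be a solution of $X$. The gadgets are connected and have solutions that use both $p$ and $q$. Hence all values of $h$ lie in one connected component of $G_e$, and therefore in one $\approx$-class. Call a colouring $N$ of the vertices of $X$ \emph{admissible} if
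\begin{itemize}
\item $N(x,y)\le\lambda(xy)$ for every edge $xy$, and
\item for all $x,y$ there are $a,b\in T$ with $[a\,b\,N(x,y)]$.
\end{itemize}
The join of two admissible colourings is admissible, because $f$ is conservative.

\medskip
\noindent\textbf{Claim.} For all $x,y$ there is an admissible $N_{xy}$ with $[h(x)\,h(y)\,N_{xy}(x,y)]$.

Consider any tree whose vertices have colours from $T$ and whose edges have colours that form allowed triples with their endpoints. By (EP) it can be realised in a colouring, with the vertex colours appearing as the colours to one extra node. We obtain $N_{xy}$ by pulling back the colouring of such a tree. The second condition of admissibility then holds automatically.

If $h(x)=h(y)$, use a constant map. Otherwise, let $\delta$ be the distance in $X$ in which wire edges have length $1$ and gadget edges have length $0$.

Suppose that $\delta(x,y)\ge t$. Take a walk of length $t$ from $h(x)$ to $h(y)$ in $G_e$, and realise it as a path $v_0,\dots,v_t$ whose edges have colour $e$. Map each vertex $w$ to $v_{\min(\delta(x,w),t)}$. Gadget edges receive $0$, and wire edges receive $0$ or $e$.

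Suppose that $\delta(x,y)<t$. Since $h$ is constant along wires, a shortest path from $x$ to $y$ meets a gadget $Y$. So $x$ and $y$ are at distance less than $t$ from $Y$. Realise $Y$ with the vertex colours $h$ and the edge colours $\lambda$, and choose a root in $Y$. Now fold $X$ onto $Y$, fixing $Y$ itself. On each of the three wires at $Y$, map the first $t$ vertices to the terminal, and let the following vertices walk to the root and stay there. Map everything else to the root. Every edge outside $Y$ receives $0$, except for wire edges, which receive a colour $\le e$. The images of $x$ and $y$ have the vertex colours $h(x)$ and $h(y)$. This proves the claim.

\medskip
Let $N$ be the join of all $N_{xy}$, in any order. It is admissible, and $c:=N(x,y)\ge N_{xy}(x,y)$. We check that $[h(x)\,h(y)\,c]$.
\begin{itemize}
\item If $c<T$, this follows from the claim and Lemma~\ref{lem:levels}(2).
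\item If $c\in T$, it follows from $h(x)\approx h(y)$.
\item If $c>T$, then $[abc]$ for some $a,b\in T$. By Lemma~\ref{lem:levels}(2) we can replace $a$ and $b$ by $h(x)$ and $h(y)$.
\end{itemize}
So $zx:=h(x)$ extends $N$ to a solution. Hence $(S,R)$ is hard, contrary to our assumption.
\end{proof}

\section{Tractability}\label{sec:tract}

We collect the conditions found so far.

\begin{definition}\label{def:tame}
The algebra $\bA$ is \emph{tame} if it satisfies (T1) and if, after deleting the matching, every level $T$ of the join from Lemma~\ref{lem:join} satisfies the following.
\begin{itemize}
\item[(T2)] The relation $\approx$ is an equivalence relation, and every allowed triple in $T^3$ has two equivalent entries.
\item[(T3)] If $T$ is a Gallai level, then $\{a\mid a\le T\}$ and $\{a\mid a<T\}$ are closed under composition: if one of these sets contains two entries of an allowed triple, it contains the third.
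\item[(T4)] Every two-element subset of $T$ is good for $\{G_e\mid e<T\}$.
\end{itemize}
\end{definition}

In the next two subsections we assume that $\bA$ is tame.

\subsection{Tractability via \texorpdfstring{$k$}{k}-Consistency}

Let $R^+$ be the union of $R$ and all sets $T^3$, where $T$ is a level. Thus $R^+=R$ if there is no Gallai level.

\begin{lemma}\label{lem:relaxed}
The join preserves $R^+$, and every two-element subset of $S$ is good for $R^+$. The witnessing operations can be chosen so that they return $0$ only if all their arguments are $0$.
\end{lemma}

\begin{proof}
Consider the join, in either order, of $t\in T^3\setminus R$ and $s\in R^+$. If no entry of $s$ is above $T$, then the result lies in $T^3$. If all entries of $s$ are above $T$, then the result is $s$. Otherwise $s\in R$, and by (T3) exactly two of its entries are above $T$. The join replaces the third by a colour of $T$, and the result is allowed by Lemma~\ref{lem:levels}(2). So $f$ preserves $R^+$.

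The pairs on which $f$ is commutative are therefore good. Any other pair $\{a,b\}$ lies in a level $T$. Let $g$ be an $n$-ary operation on $T$ that witnesses (T4) for this pair. For $x_1,\dots,x_n\in S$ put
\[y_i:=f(\dots f(f(x_i,x_1),x_2)\dots,x_n).\]
All $y_i$ lie in the highest level that contains some $x_j$. Define $\hat g(x_1,\dots,x_n)$ to be $g(y_1,\dots,y_n)$ if this level is $T$, and $y_1$ otherwise. Since $f$ is the first projection on $\{a,b\}$, the operations $\hat g$ and $g$ agree there.

Apply $\hat g$ to $n$ triples from $R^+$. The first step produces triples $t^1,\dots,t^n\in R^+$ which have the same level in each coordinate. The result $r$ agrees with $t^1$ except in the coordinates of level $T$. If there are no such coordinates, or three of them, then $r\in R^+$. Otherwise all $t^i$ lie in $R$, and there are three cases.
\begin{itemize}
\item Some coordinate is above $T$. Then $r\in R$ by Lemma~\ref{lem:levels}(2), applied to $t^1$.
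\item One coordinate is in $T$ and two are below. Then $r$ agrees with some $t^i$ in the highest coordinate, and Lemma~\ref{lem:levels}(2) applies to $t^i$.
\item Two coordinates are in $T$ and the third is below. The graph $G_e$ depends only on the level of $e$ and is preserved by $g$, so $r\in R$.\qedhere
\end{itemize}
\end{proof}

We use the following theorem of Barto~\cite{Barto}. Let a finite structure with all unary relations have bounded width, and consider a constraint system whose relations are non-empty and preserved by its polymorphisms. Suppose that any three variables occur in a common constraint, and that any two constraints have the same projection to every set of at most two common variables. Then the system has a solution.

\begin{proposition}\label{prop:consistency}
If there is no Gallai level, then every instance over $(S,R)$ with a $(4,6)$-strategy has a solution.
\end{proposition}

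\begin{proof}
By Lemma~\ref{lem:relaxed} and Theorem~\ref{thm:bulatov}, the structure $(S,R)$ with all unary relations has bounded width. We may assume that there are more than six nodes. Take the pairs of nodes as variables. For each set of six nodes, take as a constraint the closure under polymorphisms of the members of the strategy on this set. Three pairs involve at most six nodes, and two pairs involve at most four. So Barto's theorem applies, and it yields a solution of the instance.
\end{proof}

\subsection{Tractability via Gallai Partitions}

We first treat Gallai colourings with lists. For three colours, this is essentially the problem for $24_{65}$ that was solved in~\cite{Four}.

\begin{lemma}\label{lem:listgallai}
Given a complete graph with lists on its edges, one can find in polynomial time either a choice from the lists without a rainbow triangle, or a set $Y$ of at least two vertices on which no choice from the lists has a Gallai partition.
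\end{lemma}

\begin{proof}
For each pair of colours, start with the partition into singletons. Merge two parts whenever neither of the two colours belongs to all lists between them. Every Gallai partition for these two colours is at least as coarse as the current partition, at each step. So if all pairs of colours lead to a single part, we return the whole vertex set. Otherwise, choose a pair that leads to several parts. Between any two parts use one available colour from this pair, and proceed recursively inside the parts. No triangle that meets more than one part is rainbow.
\end{proof}

\begin{proposition}\label{prop:algorithm}
There is a polynomial-time algorithm which decides whether an instance over $(S,R)$ has a solution. If so, it finds a solution that is $0$ only on the pairs on which every solution is $0$.
\end{proposition}

\begin{proof}
A \emph{relaxed solution} is a solution with respect to $R^+$. By Lemma~\ref{lem:relaxed} and Theorem~\ref{thm:bulatov}, relaxed solutions can be found in polynomial time. Delete from each list all colours that occur there in no relaxed solution, and reject if a list becomes empty. By joining relaxed solutions, compute one, $s$, which attains on every pair the highest level in its list.

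Let $T$ be a Gallai level. By (T3), the conditions $s(x,y)\le T$ and $s(x,y)<T$ define equivalence relations. We call their classes \emph{blocks} and \emph{cells}, respectively. For distinct cells $P,Q$ in a block, let $\Lambda(P,Q)$ be the set of $\approx$-classes of $T$ that meet some list between $P$ and $Q$.

\medskip
\noindent\textbf{Claim.} For each $\kappa\in\Lambda(P,Q)$ we can find a relaxed solution that has the same levels as $s$ and uses only colours from $\kappa$ between $P$ and $Q$.

Take a relaxed solution $t$ with $t(x,y)\in\kappa$ for some $x\in P$ and $y\in Q$, and put $s':=f(t,s)$. It has the same levels as $s$. If $s(x,y)\in\kappa$, then clearly $s'(x,y)\in\kappa$. Otherwise $t(x,y)$ and $s(x,y)$ belong to a Gallai triple, so $s'(x,y)=t(x,y)$ by Lemmas~\ref{lem:nae} and~\ref{lem:join}. By Lemma~\ref{lem:levels}(3), all colours of $s'$ between $P$ and $Q$ are equivalent. This proves the claim.

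\medskip
For every Gallai level and each of its blocks, apply Lemma~\ref{lem:listgallai} to the cells of the block with the lists $\Lambda$.

Suppose that all these calls succeed. Between any two cells in a block, replace $s$ by the relaxed solution that the claim provides for the chosen class. This changes no levels. We check that every triangle is now allowed. Let $T$ be its highest level. If all three edges lie in $T$, then either $T$ is a clique, or the triangle meets three cells and two of its colours are equivalent. Otherwise, its edges in $T$ all come from one relaxed solution. This is $s$ if $T$ is a clique; if $T$ is a Gallai level, these edges join the same two cells. In that relaxed solution the triangle lies in $R$. By Lemma~\ref{lem:levels}(2) it stays in $R$ when the lower edges are changed within their levels. So we have a solution. It has the required property, because $s$ attains the highest possible levels.

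Suppose instead that a call for the level $T$ returns a set $Y$ of cells. Choose one node from each cell of $Y$. We claim that no solution $t$ uses a colour of $T$ between the chosen nodes. All colours of $t$ between them are $\le T$. If one lies in $T$, then the relation $t(x,y)<T$ divides the chosen nodes into at least two classes. By Lemma~\ref{lem:levels}(3), the colours between two such classes lie in a single $\approx$-class, and by (T2) there is no rainbow triangle of $\approx$-classes. Theorem~\ref{thm:gallai} yields a partition which, lifted to $Y$, is a Gallai partition for a choice from the lists $\Lambda$. This contradicts the choice of $Y$.

We may therefore delete $T$ from the lists between the chosen nodes and start again. This removes at least one colour, so there are at most $|S|\cdot|V|^2$ rounds.
\end{proof}

The consistency procedure cannot replace this algorithm.

\begin{proposition}\label{prop:nodatalog}
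If there is a Gallai triple $(a,b,c)$, then no Datalog program solves the NSP.
\end{proposition}

\begin{proof}
In the \emph{rooted triple problem} we are given constraints $xy|z$ on distinct variables. We ask for a rooted binary tree with the variables as leaves such that, for each constraint, $z$ is not below the lowest common ancestor of $x$ and $y$. Bodirsky and Mueller~\cite{BM} proved that Datalog does not solve this problem. By~\cite{ASSU}, an instance is unsatisfiable if and only if there is a set $U$ of at least two variables which is connected by the edges $xy$ of the constraints $xy|z$ with $x,y,z\in U$.

Give all pairs the list $\{0,a,b,c\}$. For each constraint $xy|z$ add two nodes $p,q$ and require
\[xy=zp=zq=a,\qquad px=py=b,\qquad qx=qy=c.\]
Given a tree that satisfies the constraints, label its inner vertices with $a$. For each constraint, subdivide the edge above the lowest common ancestor of $x$ and $y$ by two new vertices labelled $b$ and $c$. Attach the leaves $p$ and $q$ to them, respectively. Colour each pair of distinct leaves by the label of its lowest common ancestor. Every triangle has a repeated colour, so this is a solution.

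Conversely, suppose that there are both a solution and a set $U$ as above. Add to $U$ the nodes $p,q$ of the constraints inside $U$. After identifying nodes joined by $0$, the resulting set has a Gallai partition. Consider a constraint inside $U$. If $x$ and $y$ were in different parts, then all three colours would occur between parts, because each of $p,q$ is separated from $x$ or from $y$. So all of $U$ lies in one part. Each of $p$ and $q$ has different colours to $x$ and $z$, and hence lies in this part too. Thus there is only one part, a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:mainproof}

We now return to the full set of atoms of $\bA$, which may contain a matching.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Suppose that $\bA$ is not tame.} Then it is hard, by Lemma~\ref{lem:fan}, Corollary~\ref{cor:closed}, Proposition~\ref{prop:T2}, Lemma~\ref{lem:below}, and Proposition~\ref{prop:T4}. It also has no Siggers behavior. If (T1) fails, this is part of Lemma~\ref{lem:fan}. If (T2) or (T3) fails, then there is a Gallai triple and Lemma~\ref{lem:nae} applies. If (T4) fails, it follows from Proposition~\ref{prop:trees} and Theorem~\ref{thm:bulatov}. So we are in case 3.

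\medskip
\textbf{Suppose that $\bA$ is tame and has a Gallai level.} By Lemma~\ref{lem:nae} and Proposition~\ref{prop:nodatalog}, there is neither a Siggers behavior nor a Datalog program. If there is no matching, Proposition~\ref{prop:algorithm} solves the NSP.

If there is a matching $m$, replace it by $0$ in all lists and run the same algorithm. If the algorithm rejects, there is no solution. Otherwise, let $Z$ be the set of pairs on which its output is $0$. Every solution of the original instance uses only $0$ and $m$ on $Z$. By Lemma~\ref{lem:matching}, a solution exists if and only if each class of $Z$ can be split into two halves in accordance with the lists. This is a system of linear equations over $\mathbb Z_2$. So we are in case 2.

\medskip
\textbf{Suppose that $\bA$ is tame and has no Gallai level.} If there is no matching, then we are in case 1 by Lemma~\ref{lem:relaxed}, Theorem~\ref{thm:bulatov}, and Proposition~\ref{prop:consistency}. So let $m$ be a matching.

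Extend each operation from Lemma~\ref{lem:relaxed} by treating $m$ as $0$, except that it returns its first argument if all arguments lie in $\{0,m\}$. Extend $f(f(x,y),z)$ in the same way, but let it be the minority operation on $\{0,m\}$. By Lemma~\ref{lem:matching} these operations preserve the allowed triples. Hence $\bA$ admits a Siggers behavior by Theorem~\ref{thm:bulatov}.

Now let $\cH$ be a $(6,8)$-strategy for an instance. Let $Z$ be the set of pairs on which all members of $\cH$ take values in $\{0,m\}$. Replace $m$ by $0$ everywhere, and give the pairs in $Z$ the list $\{0\}$. The new instance has a solution by Proposition~\ref{prop:consistency}. For a pair $xy\notin Z$, fix a non-zero colour that the strategy uses on $xy$. The members with this colour on $xy$ induce a $(4,6)$-strategy, so some solution is non-zero on $xy$. Joining these solutions, we obtain one that is $0$ exactly on $Z$.

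It remains to split the classes of $Z$. Consider the pairs in $Z$ on which $\cH$ takes only one value. By consistency on triangles, they form an equivalence relation, and their values split each of its classes into two halves. On all other pairs of $Z$, both $0$ and $m$ are permitted. So the original instance has a solution, and we are in case 1.
\end{proof}

\begin{corollary}[Complexity Dichotomy]\label{cor:all}
For every finite symmetric relation algebra $\bA$ with a fully universal representation, $\NSP(\bA)$ is in P or NP-complete.
\end{corollary}

\begin{proof}
A finite symmetric relation algebra is a direct product of integral ones, one for each atom below $\id$. An atomic closed network uses the atoms of only one factor, and each factor inherits a fully universal representation. Hence a network is satisfiable if and only if its projection to some factor is. If all factors are tame, the problem is in P. Otherwise it contains an NP-complete problem as a special case.
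\end{proof}

\begin{remark}
Case 2 does not occur if $\bA$ has a normal representation. Let $(a,b,c)$ be a Gallai triple in a level $T$. A triangle with all edges $a$ has one-point extensions with the colours $(b,b,a)$ and $(a,c,c)$. Amalgamating them requires a colour $g$ with $[gab]$, $[gbc]$, and $[gac]$. By (T2), (T3), and Lemmas~\ref{lem:matching} and~\ref{lem:levels}(3), a tame algebra has no such colour.
\end{remark}

\begin{remark}
The algebra $3_7$, whose atoms are $0$, a matching, and one further atom $n$, belongs to case 1. Contrary to a remark in the last example of~\cite{BK23}, it admits a Siggers behavior: return $n$ if some argument is $n$, and $x_1+x_2+x_4$ in $\mathbb Z_2$ otherwise.
\end{remark}

\section{The Complexity of the Meta Problem}

For arbitrary finite relation algebras, tractability and solvability by $k$-consistency are undecidable~\cite{BK23}. Under our hypothesis both questions are easy.

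\begin{theorem}\label{thm:meta}
There is a polynomial-time algorithm which, given the allowed triples of a finite symmetric integral relation algebra that has a fully universal representation, determines which case of Theorem~\ref{thm:main} applies.
\end{theorem}

\begin{proof}
Every arc of the digraph in (T1) is witnessed by a relation $E_L$ with $|L|\le2$. So the digraph can be computed in polynomial time, and (T1) is a reachability test. Next we compute the join and its levels. Conditions (T2) and (T3) are checked directly, and (T4) is checked by Proposition~\ref{prop:trees}. A tame algebra belongs to case 1 if and only if it has no Gallai level.
\end{proof}

The existence of a fully universal representation is a promise here; the algorithm does not verify it.

\section{Conclusion and Open Questions}

For symmetric relation algebras, full universality is enough for a complexity dichotomy, and the Siggers behaviors of Bodirsky and Kn\"auer describe exactly the power of $k$-consistency. Dropping homogeneity adds one tractable phenomenon, which is already visible in the four-atom algebra $24_{65}$.

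We have not settled the fully universal case for algebras that are not symmetric. Symmetry is essential in Lemma~\ref{lem:fan}, where it lets us arrange all triangles of an implication around one node. It is also essential in Section~\ref{sec:gallai}. The point algebra shows that linear orders must appear in the general answer, alongside Gallai colourings. Is the NSP of every finite relation algebra with a fully universal representation in P or NP-complete?

In case 1 of Theorem~\ref{thm:main}, our proof gives $(4,6)$-consistency if there is no matching. We do not know whether path consistency always suffices in this case.

\begin{thebibliography}{99}

\bibitem{ASSU} A.~V. Aho, Y.~Sagiv, T.~G. Szymanski, and J.~D. Ullman. Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions. \emph{SIAM Journal on Computing} 10, 1981.

\bibitem{ABD} A.~Atserias, A.~Bulatov, and A.~Dawar. Affine systems of equations and counting infinitary logic. \emph{Theoretical Computer Science} 410, 2009.

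\bibitem{Barto} L.~Barto. The collapse of the bounded width hierarchy. \emph{Journal of Logic and Computation} 26, 2016.

\bibitem{Four} M.~Bodirsky, M.~Jahn, S.~Kn\"auer, M.~Kone\v{c}n\'y, and P.~Winkler. Network satisfaction over four-atom relation algebras: complexity and representations. arXiv:2507.09324. Extended abstract in ICALP 2026.

\bibitem{BK22} M.~Bodirsky and S.~Kn\"auer. The complexity of network satisfaction problems for symmetric relation algebras with a flexible atom. \emph{Journal of Artificial Intelligence Research} 75, 2022.

\bibitem{BK23} M.~Bodirsky and S.~Kn\"auer. Network satisfaction problems solved by $k$-consistency. arXiv:2304.12871.

\bibitem{BM} M.~Bodirsky and J.~K. Mueller. The complexity of rooted phylogeny problems. \emph{Logical Methods in Computer Science} 7, 2011. arXiv:1110.0693.

\bibitem{Bulatov} A.~Bulatov. Complexity of conservative constraint satisfaction problems. \emph{ACM Transactions on Computational Logic} 12, 2011.

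\bibitem{FH} T.~Feder and P.~Hell. List homomorphisms to reflexive graphs. \emph{Journal of Combinatorial Theory, Series B} 72, 1998.

\bibitem{FHHR} T.~Feder, P.~Hell, J.~Huang, and A.~Rafiey. Interval graphs, adjusted interval digraphs, and reflexive list homomorphisms. \emph{Discrete Applied Mathematics} 160, 2012.

\bibitem{Gallai} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Mathematica Academiae Scientiarum Hungaricae} 18, 1967.

\bibitem{GS} A.~Gy\'arf\'as and G.~Simonyi. Edge colorings of complete graphs without tricolored triangles. \emph{Journal of Graph Theory} 46, 2004.

\bibitem{HR} P.~Hell and A.~Rafiey. The dichotomy of list homomorphisms for digraphs. In \emph{Proceedings of SODA}, 2011.

\bibitem{Hirsch} R.~Hirsch. Relation algebras of intervals. \emph{Artificial Intelligence} 83, 1996.

\bibitem{HirschUndec} R.~Hirsch. A finite relation algebra with undecidable network satisfaction problem. \emph{Logic Journal of the IGPL} 7, 1999.

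\bibitem{Kazda} A.~Kazda. CSP for binary conservative relational structures. \emph{Algebra Universalis} 75, 2016. arXiv:1112.1099.

\bibitem{Trichotomy} Network satisfaction for normal symmetric relation algebras: a complexity trichotomy. Preprint, arXiv:2612.37305, 2026.

\bibitem{Schaefer} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{Proceedings of STOC}, 1978.

\end{thebibliography}

\end{document}
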